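\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\title[Kakeya's problem on critical points]{Kakeya's problem on critical points and a sharp Gauss--Lucas theorem for part of the zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C15; Secondary 30C10, 15A60, 33C45}
\keywords{Zeros of polynomials, critical points, Kakeya's problem, Gauss--Lucas theorem, Gegenbauer polynomials, reciprocal moments}
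\begin{document}
\begin{abstract}
Let $k$ of the $n$ zeros of a polynomial lie in the unit disk. Kakeya's problem of 1917 asks for the least radius $\varphi(n,k)$ of a concentric disk that must contain $k-1$ critical points. We solve it for every even $k$ and every $n$: the radius is $\csc\theta$, where $\cos\theta$ is the largest zero of the Gegenbauer polynomial $C_{n-k+1}^{k/2}$. For $k<n$ the extremal polynomial is unique up to normalization. For odd $k<n$, the radius lies strictly between the values of the same formula at $(n,k)$ and $(n+1,k+1)$. In all cases $\varphi(n,k)\le 2n/k-1$, and this is asymptotically exact as $k$ and $n-k$ grow. These results come from one inclusion theorem, which reduces to Gauss--Lucas when $k=n$. It also gives the best constant in the quantitative Gauss--Lucas theorem of Richards and Totik, a sharp Rolle theorem of higher order, and lower bounds for reciprocal moments of critical points.
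\end{abstract}
\maketitle

\section{Introduction}

To apply the Gauss--Lucas theorem one must know where all the zeros of a polynomial lie. On the real line, Rolle's theorem needs much less: an interval containing $k$ zeros of a real polynomial contains $k-1$ critical points, wherever the other zeros are. Kakeya \cite{Kakeya} found the complex counterpart in 1917. For $2\le k\le n$ there is a least number $\varphi(n,k)$ with the following property: every polynomial of degree $n$ with at least $k$ zeros in $|z|\le1$ has at least $k-1$ critical points in $|z|\le\varphi(n,k)$. Determining this number is Kakeya's problem.

Gauss--Lucas gives $\varphi(n,n)=1$. The classical results at the two ends of the remaining range are
\begin{equation}\label{eq:ends}
 \varphi(n,2)=\csc\frac\pi n,\qquad \varphi(n,n-1)\le\sqrt{1+\frac1n}.
\end{equation}
The first is due to Alexander \cite{Alexander} and Kakeya, and the second to Biernacki. For general $k$, Marden \cite{Marden39} and Biernacki proved, respectively,
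\begin{equation}\label{eq:old}
 \varphi(n,k)\le\csc\frac{\pi}{2(n-k+1)},\qquad
 \varphi(n,k)\le\prod_{j=1}^{n-k}\frac{n+j}{n-j};
\end{equation}
see \cite[Chapter VI]{Marden}. Both bounds tend to infinity when $k/n$ tends to a limit in $(0,1)$. Richards \cite{Richards} conjectured that, for any bounded convex set, $k-1$ critical points stay near the set once it contains $k$ zeros with $k/n$ close enough to $1$. Richards and Steinerberger \cite{RS} obtained a partial result. Totik \cite{Totik} proved the conjecture and estimated the required proportion. We know of no earlier determination of $\varphi(n,k)$ for $3\le k\le n-2$.

The problem also governs reciprocal moments. For $P(z)=z\prod_j(z-z_j)$ with critical points $w_j$, Tang and Zhang \cite{TZ} studied the sums $\sum_j|w_j|^{-p}$, and Holtz \cite{Holtz} found their sharp upper bounds in terms of the $|z_j|$. Lower bounds are the ones that locate critical points. When all zeros lie in a given disk, they lead to Sendov's conjecture, now proved by Mazur \cite{Mazur}, and to its quadratic strengthening by Zhang \cite{Zhang}. When the zeros lie at different scales, comparing the $j$th smallest critical point with the $j$th smallest zero is a question of Kakeya's type.

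Let $\cos\theta_{n,k}$ be the largest zero of the Gegenbauer polynomial $C_{n-k+1}^{k/2}$. We prove that
\begin{equation}\label{eq:answer}
 \varphi(n,k)\le\csc\theta_{n,k}\le\frac{2n}{k}-1,
\end{equation}
and that \emph{the first inequality is an equality for every even $k$}. It contains both formulas in \eqref{eq:ends}. For $k=n/2$ it gives a radius below $3$, where \eqref{eq:old} gives about $n/\pi$. For odd $k<n$ we do not find the exact value. We prove a lower bound of the same form, which settles the asymptotics as $k$ and $n-k$ grow.

The proof begins with an identity of Marden that links $k$ zeros to $n-k+1$ critical points. We write it as the vanishing of a moment of exponential random variables, and attach a vector in $\C^k$ to each subset of those critical points. Adding a critical point $w$ applies the resolvent $(w-D)^{-1}$, where $D$ is the diagonal matrix of the $k$ zeros. This turns the vector through a bounded angle. Integration by parts then pulls the vector back toward $(1,\ldots,1)$ by an explicit factor. The extreme case of these two motions is the three-term recurrence for Gegenbauer polynomials.

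Marden obtained his bound in \eqref{eq:old} by confining every term of the identity to a half-plane. The gain here comes from the restoring step. Proving nonvanishing by an induction on angles is a familiar method for partition functions \cite{Barvinok}, the turning angle of a matrix is classical \cite{Gustafson}, and our comparison sequence is a discrete Pr\"ufer angle.

\section{Definitions and notation}

Unless stated otherwise, $P$ has degree $n$, and $z_1,\ldots,z_k$ are $k$ of its zeros, where $2\le k\le n$. Zeros and critical points are counted with multiplicity. Put
\[
 m=n-k+1,\qquad D=\diag(z_1,\ldots,z_k),\qquad \one=(1,\ldots,1)^T\in\C^k.
\]

For $\lambda>0$, the Gegenbauer polynomials are defined by $(1-2xt+t^2)^{-\lambda}=\sum_sC_s^\lambda(x)t^s$. They satisfy
\begin{equation}\label{eq:three}
 (s+1)C_{s+1}^\lambda(x)=2(s+\lambda)xC_s^\lambda(x)-(s+2\lambda-1)C_{s-1}^\lambda(x).
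\end{equation}
Their zeros are simple, lie in $(-1,1)$, and interlace \cite{Szego}. Define $\theta_{n,k}\in(0,\pi/2]$ by requiring $\cos\theta_{n,k}$ to be the largest zero of $C_m^{k/2}$. It equals $\pi/2$ only when $k=n$. The complete symmetric polynomials $h_s$ are defined by $\prod_j(1-x_jt)^{-1}=\sum_sh_s(x_1,\ldots,x_k)t^s$.

For charges $\alpha_j\ge0$ of total mass one at the points $z_j$, let
\[
 \mu(\alpha)=\sum_j\alpha_jz_j,\qquad \sigma(\alpha)^2=\sum_j\alpha_j|z_j-\mu(\alpha)|^2.
\]
Our inclusion region is the compact set
\begin{equation}\label{eq:Omega}
 \Omega=\bigcup_\alpha\bigl\{w:|w-\mu(\alpha)|\le\sigma(\alpha)\cot\theta_{n,k}\bigr\}.
\end{equation}
It contains the convex hull of $z_1,\ldots,z_k$, and equals it when $k=n$.

The inner product on $\C^k$ is linear in its first argument. For nonzero vectors put
\[
 \angle(f,g)=\arccos\frac{|\langle f,g\rangle|}{\|f\|\|g\|}.
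\]
Then $\angle(f,h)\le\angle(f,g)+\angle(g,h)$, and equality forces $f,g,h$ to be linearly dependent. To see this, normalize the vectors so that $\langle f,g\rangle,\langle h,g\rangle\ge0$ and use the triangle inequality on the real unit sphere. The turning angle of an invertible matrix is
\[
 \Theta(X)=\max_{f\ne0}\angle(Xf,f)=\Theta(X^{-1}).
\]

Finally, let $X_i=\diag(x_{i1},\ldots,x_{ik})$, $1\le i\le m$, be invertible matrices. Let $\gamma_1,\ldots,\gamma_k$ be independent exponential random variables of mean one. For $I\subseteq\{1,\ldots,m\}$ define
\begin{equation}\label{eq:Phi}
 L_I=\prod_{i\in I}\sum_{j=1}^kx_{ij}\gamma_j,\qquad
 \Phi_I=\EE L_I,\qquad v_I=\bigl(\EE\gamma_jL_I\bigr)_{j=1}^k.
\end{equation}
Thus $\Phi_\varnothing=1$ and $v_\varnothing=\one$. We write $\Phi=\Phi_{\{1,\ldots,m\}}$. Whether $\Phi$ vanishes is unaffected by multiplying an $X_i$ by a nonzero scalar.

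\section{Main results}

\subsection{An inclusion theorem for $k$ zeros}

\begin{theorem}\label{thm:main}
The set $\Omega$ contains at least $k-1$ zeros of $P'$ and at least one zero of $P^{(k-1)}$.
\end{theorem}

If all $|z_j|\le1$, then $\sigma^2\le1-|\mu|^2$, and Cauchy--Schwarz gives
\begin{equation}\label{eq:disk}
 |\mu|+\sigma\cot\theta_{n,k}\le\csc\theta_{n,k}.
\end{equation}
Hence $\Omega$ lies in the disk $|z|\le\csc\theta_{n,k}$, which is the first inequality in \eqref{eq:answer}.

\subsection{Kakeya's constant}

\begin{theorem}\label{thm:kakeya}
Let $2\le k<n$ and $\theta=\theta_{n,k}$.
\begin{enumerate}
\item If $k$ is even, then $\varphi(n,k)=\csc\theta$. A polynomial of degree $n$ with $k$ zeros in $|z|\le1$ has fewer than $k-1$ critical points in $|z|<\csc\theta$ if and only if it has the form $cP_*(e^{i\tau}z)$, with $c\ne0$ and $\tau$ real, where
\begin{equation}\label{eq:extremal}
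 P_*(z)=\int_{\sin\theta+i\cos\theta}^z(t-\csc\theta)^{m}\,(t^2-2t\sin\theta+1)^{k/2-1}\,dt.
\end{equation}
\item If $k$ is odd, then $\csc\theta_{n+1,k+1}<\varphi(n,k)<\csc\theta_{n,k}$.
\item If $k$ is even, then $\csc\theta$ is also the least radius of a disk about the origin that contains a zero of $P^{(k-1)}$ whenever $P$ has $k$ zeros in $|z|\le1$.
\end{enumerate}
\end{theorem}

The cases $k=2$ and $m=2$ recover \eqref{eq:ends}. For $k=4$, the angle $\theta$ is the least positive root of $\tan((n-1)\theta)=(n-1)\tan\theta$. The case $m=3$ gives
\[
 \varphi(n,n-2)=\sqrt{\frac{n+2}{n-1}}\qquad(n\ge4\text{ even}).
\]
Applying the bound to $P-c$ gives a statement about valence. If $P'$ has at most $k-2$ zeros in $|z|<R$, then $P$ takes no value $k$ times in $|z|<R\sin\theta_{n,k}$. For $k=2$ this is the Alexander--Kakeya univalence theorem.

\begin{proposition}\label{prop:size}
For $2\le k<n$,
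\begin{equation}\label{eq:size}
 \csc\theta_{n,k}<\frac{2n}{k}-1,\qquad
 \cot\theta_{n,k}<\frac{2\sqrt{n(n-k)}}{k}.
\end{equation}
As $k\to\infty$ and $n-k\to\infty$, with no restriction on parity or relative size,
\begin{equation}\label{eq:asymptotic}
 \varphi(n,k)-1\sim\frac{2(n-k)}{k},\qquad
 \cot\theta_{n,k}\sim\frac{2\sqrt{n(n-k)}}{k}.
\end{equation}
For fixed even $k$, the ratio $n/\varphi(n,k)$ tends to the first positive zero of the Bessel function $J_{(k-1)/2}$.
\end{proposition}

\subsection{Convex sets and reciprocal moments}

\begin{corollary}\label{cor:convex}
Let $K$ be a compact convex set contained in a closed disk of radius $R>0$. If $P$ has $k$ zeros in $K$, then at least $k-1$ critical points are at distance at most $R\cot\theta_{n,k}$ from $K$. In particular, at least $k-1$ critical points are at distance at most $\varepsilon>0$ from $K$ whenever
\begin{equation}\label{eq:proportion}
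 \frac kn\ge\frac{2R}{R+\sqrt{R^2+\varepsilon^2}}.
\end{equation}
For a segment of length $2R$, the distance is optimal for every even $k$, and the proportion \eqref{eq:proportion} cannot be lowered. For a disk of radius $R$, the optimal proportion is $2R/(2R+\varepsilon)$.
\end{corollary}

\begin{corollary}\label{cor:reciprocal}
Let $P(z)=z\prod_{j=1}^n(z-z_j)$, with $0<|z_1|\le\cdots\le|z_n|$, and order its critical points so that $|w_1|\le\cdots\le|w_n|$. Then
\begin{equation}\label{eq:termwise}
 |w_j|\le\frac{2n+1-j}{j+1}\,|z_j|\qquad(1\le j\le n).
\end{equation}
Consequently, for every $p>0$,
\[
 \sum_{j=1}^n|w_j|^{-p}\ge\sum_{j=1}^n\Bigl(\frac{j+1}{2n+1-j}\Bigr)^p|z_j|^{-p}.
\]
A single polynomial attains all the bounds \eqref{eq:termwise} to within a factor $2\pi$.
\end{corollary}

Since \eqref{eq:termwise} is termwise, it also bounds from below every elementary symmetric function of the $|w_j|^{-p}$. These are the quantities bounded from above in \cite{Holtz}.

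\section{The angle recursion and the inclusion theorem}

\subsection{Marden's identity}

\begin{lemma}\label{lem:recursion}
For every nonempty $I\subseteq\{1,\ldots,m\}$,
\begin{align}
 \langle X_iv_{I\setminus\{i\}},\one\rangle&=\Phi_I\qquad(i\in I),\label{eq:mean}\\
 v_I&=\Phi_I\one+\sum_{i\in I}X_iv_{I\setminus\{i\}}.\label{eq:vector}
\end{align}
The second identity also holds for $I=\varnothing$.
\end{lemma}

\begin{proof}
Expanding the $i$th factor of $L_I$ gives \eqref{eq:mean}. Since $\EE\gamma_j^a=a!$ and $(a+1)!=a!+a\cdot a!$, every polynomial $q$ in $\gamma_1,\ldots,\gamma_k$ satisfies
\[
 \EE\gamma_jq=\EE q+\EE\gamma_j\frac{\partial q}{\partial\gamma_j}.
\]
Take $q=L_I$, whose derivative is $\sum_{i\in I}x_{ij}L_{I\setminus\{i\}}$. This is the $j$th coordinate of \eqref{eq:vector}.
\end{proof}

The next lemma is Marden's identity \cite{Marden39} in the notation \eqref{eq:Phi}. We include a proof.

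\begin{lemma}\label{lem:marden}
Let $w_1,\ldots,w_m$ be $m$ of the critical points of $P$, none equal to any $z_j$, and let $X_i=(w_i-D)^{-1}$. Then $\Phi=0$.
\end{lemma}

\begin{proof}
Polynomials with simple critical points are dense, and $\Phi$ is continuous in the $z_j$ and $w_i$. We may therefore assume that the $w_i$ are distinct.

Write $P=AB$, with $A(z)=\prod_j(z-z_j)$ and $\deg B=m-1$. Expand
\[
 B(z)=\sum_{i=1}^mr_i\prod_{l\ne i}(z-w_l).
\]
The sum $\sum_ir_i$ is the leading coefficient of $B$, so it is nonzero. Put $G_i=A'(w_i)/A(w_i)=\tr X_i$. Dividing $P'(w_i)=0$ by $A(w_i)\prod_{l\ne i}(w_i-w_l)$ gives
\begin{equation}\label{eq:linear}
 G_ir_i+\sum_{l\ne i}\frac{r_i+r_l}{w_i-w_l}=0.
\end{equation}

Let $I=\{1,\ldots,m\}$ and $\phi_i=\Phi_{I\setminus\{i\}}$. Substitute \eqref{eq:vector} for $v_{I\setminus\{i\}}$ in \eqref{eq:mean}. The resolvent identity $X_iX_l=(X_l-X_i)/(w_i-w_l)$ and another use of \eqref{eq:mean} yield
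\[
 \Phi=G_i\phi_i+\sum_{l\ne i}\langle X_iX_lv_{I\setminus\{i,l\}},\one\rangle
     =G_i\phi_i+\sum_{l\ne i}\frac{\phi_i-\phi_l}{w_i-w_l}.
\]
Multiply by $r_i$ and sum over $i$. The coefficient of $\phi_i$ on the right is the left side of \eqref{eq:linear}. Hence $\Phi\sum_ir_i=0$.
\end{proof}

\subsection{The comparison sequence}

Fix $0<\theta<\pi/2$ and put $\vartheta_0=0$. As long as $\vartheta_{s-1}+\theta<\pi/2$, define $\vartheta_s\in(0,\pi/2)$ by
\begin{equation}\label{eq:pruefer}
 \tan\vartheta_s=\frac{s}{s+k}\tan(\vartheta_{s-1}+\theta).
\end{equation}

\begin{lemma}\label{lem:comparison}
Write $C_s=C_s^{k/2}(\cos\theta)$.
\begin{enumerate}
\item If $\vartheta_s$ is defined, then $C_0,\ldots,C_s>0$ and
\begin{equation}\label{eq:ratio}
 \frac{(s+1)C_{s+1}}{(s+k)C_s}=\cos\theta-\sin\theta\tan\vartheta_s
 =\frac{\cos(\vartheta_s+\theta)}{\cos\vartheta_s}.
\end{equation}
\item If $\theta\le\theta_{n,k}$, then $\vartheta_{m-1}$ is defined and $\vartheta_{m-1}+\theta\le\pi/2$, with equality exactly when $\theta=\theta_{n,k}$.
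\item If $0\le s\le\frac k2(\csc\theta-1)$, then $\vartheta_s$ is defined, $\vartheta_s\le\pi/4-\theta/2$, and $C_{s+1}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_s$ be the left side of \eqref{eq:ratio}. Then $\rho_0=\cos\theta$, and \eqref{eq:three} becomes
\[
 \rho_s=\cos\theta-\frac{s}{s+k}\Bigl(\frac1{\rho_{s-1}}-\cos\theta\Bigr).
\]
If \eqref{eq:ratio} holds at $s-1$ and $\vartheta_s$ is defined, then $\rho_{s-1}>0$, so $C_s>0$. The expression in parentheses equals $\sin\theta\tan(\vartheta_{s-1}+\theta)$. This proves (1) by induction. In particular, $C_{s+1}$ has the sign of $\pi/2-\vartheta_s-\theta$.

If $\theta\le\theta_{n,k}$, interlacing gives $C_s>0$ for $s<m$. It also gives $C_m\ge0$, with equality only at $\theta=\theta_{n,k}$. This proves (2).

For (3), put $\xi=\tan(\pi/4-\theta/2)$. Then $\xi^2=(1-\sin\theta)/(1+\sin\theta)$, and the condition on $s$ reads $s/(s+k)\le\xi^2$. If $\vartheta_{s-1}\le\pi/4-\theta/2$, then
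\[
 \tan\vartheta_s\le\xi^2\tan(\pi/4+\theta/2)=\xi.
\]
Induction proves the bound, and $C_{s+1}>0$ follows from (1).
\end{proof}

\subsection{Nonvanishing}

The following statement is the main step. It holds for arbitrary invertible diagonal matrices.

\begin{proposition}\label{prop:key}
Let $0<\theta<\pi/2$ and $\theta\le\theta_{n,k}$. Suppose that $\Theta(X_i)\le\theta$ for all $i$. Then
\begin{equation}\label{eq:cone}
 v_I\ne0,\qquad \angle(v_I,\one)\le\vartheta_{|I|}\qquad(|I|\le m-1).
\end{equation}
If $\theta<\theta_{n,k}$, then also $\Phi\ne0$.
\end{proposition}

\begin{proof}
Assertion \eqref{eq:cone} is clear for $I=\varnothing$. Let $1\le s=|I|\le m$, and assume it for sets of size $s-1$. For every $i\in I$, the triangle inequality gives
\begin{equation}\label{eq:turn}
 \angle(X_iv_{I\setminus\{i\}},\one)
 \le\angle(v_{I\setminus\{i\}},\one)+\angle(X_iv_{I\setminus\{i\}},v_{I\setminus\{i\}})
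 \le\vartheta_{s-1}+\theta.
\end{equation}
By Lemma~\ref{lem:comparison}, the right side is less than $\pi/2$ if $s<m$ or $\theta<\theta_{n,k}$. In these cases \eqref{eq:mean} shows that $\Phi_I\ne0$.

Now let $s<m$, and let $\Pi$ be the orthogonal projection onto $\one^\perp$. Lemma~\ref{lem:recursion} gives
\[
 \langle v_I,\one\rangle=(s+k)\Phi_I\ne0,\qquad
 \Pi v_I=\sum_{i\in I}\Pi X_iv_{I\setminus\{i\}}.
\]
For any $f$ not orthogonal to $\one$, we have $\tan\angle(f,\one)=\sqrt k\,\|\Pi f\|/|\langle f,\one\rangle|$. All $s$ vectors $X_iv_{I\setminus\{i\}}$ have the same inner product $\Phi_I$ with $\one$. Therefore
\begin{equation}\label{eq:restore}
 \tan\angle(v_I,\one)
 \le\frac1{s+k}\sum_{i\in I}\tan\angle(X_iv_{I\setminus\{i\}},\one)
 \le\frac{s}{s+k}\tan(\vartheta_{s-1}+\theta)=\tan\vartheta_s.
\end{equation}
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
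Let $w\notin\Omega$. For a unit vector $f$, put $\alpha_j=|f_j|^2$. Then
\[
 \langle(w-D)f,f\rangle=w-\mu(\alpha),\qquad
 \|(w-D)f\|^2=|w-\mu(\alpha)|^2+\sigma(\alpha)^2.
\]
Thus $\tan\angle((w-D)f,f)=\sigma(\alpha)/|w-\mu(\alpha)|$. By \eqref{eq:Omega} and compactness of the unit sphere,
\begin{equation}\label{eq:outside}
 \Theta\bigl((w-D)^{-1}\bigr)=\Theta(w-D)<\theta_{n,k}.
\end{equation}
If $m$ critical points were outside $\Omega$, Proposition~\ref{prop:key} would give $\Phi\ne0$ for their resolvents, contrary to Lemma~\ref{lem:marden}. So $\Omega$ contains at least $(n-1)-(m-1)=k-1$ critical points.

For the second assertion, write $P^{(k-1)}(z)=c\prod_{i=1}^m(w_i-z)$. The divided difference of $P$ at $z_1,\ldots,z_k$ is zero. By the Hermite--Genocchi formula, it equals $\EE P^{(k-1)}(\mu(\alpha))/(k-1)!$, where $\alpha$ is uniformly distributed on the simplex. The vector $\alpha=\gamma/\sum_j\gamma_j$ has this distribution and is independent of $\sum_j\gamma_j$. Hence
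\[
 \EE\prod_{i=1}^m\sum_j(w_i-z_j)\gamma_j
 =\EE\Bigl(\sum_j\gamma_j\Bigr)^m\,\EE\prod_{i=1}^m\bigl(w_i-\mu(\alpha)\bigr)=0.
\]
If every $w_i$ were outside $\Omega$, this would contradict \eqref{eq:outside} and Proposition~\ref{prop:key}, now with $X_i=w_i-D$.
\end{proof}

\section{Extremal polynomials and equality}

In this section $k<n$, so $m\ge2$ and $\theta_{n,k}<\pi/2$.

\subsection{Constructing examples}

\begin{lemma}\label{lem:construction}
Suppose that $h_m(x_1,\ldots,x_k)=0$ and $|x_j-c|\le\delta|c|$ for all $j$, where $c\ne0$ and $0<\delta<1$. Then $\varphi(n,k)\ge1/\delta$.
\end{lemma}

\begin{proof}
The polynomial
\begin{equation}\label{eq:construction}
 P(z)=\prod_{j=1}^k(1-x_jz)\sum_{s=0}^{m-1}h_s(x_1,\ldots,x_k)z^s
\end{equation}
has degree at most $n$. Since $h_m=0$, it equals $1+O(z^{m+1})$. It therefore has at most $n-1-m=k-2$ nonzero critical points. Its zeros $1/x_j$ lie in the disk $|z-c'|\le\delta|c'|$, where $c'=1/(c(1-\delta^2))$. Every concentric closed disk of radius less than $|c'|$ omits the origin, so it contains at most $k-2$ critical points. If $\deg P<n$, multiply $P$ by $(1-\varepsilon z)^{n-\deg P}$. By Hurwitz's theorem, the bound on the count in any one such disk persists for small $\varepsilon$.
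\end{proof}

Let $k$ be even and $\theta=\theta_{n,k}$. Take $k/2$ of the $x_j$ equal to $e^{i\theta}$ and the others equal to $e^{-i\theta}$. Then $h_s=C_s^{k/2}(\cos\theta)$, so $h_m=0$ and $h_{m-1}\ne0$. The polynomial \eqref{eq:construction} has degree exactly $n$, and counting zeros shows that
\begin{equation}\label{eq:model}
 P'(z)=c\,z^m(z^2-2z\cos\theta+1)^{k/2-1}.
\end{equation}
The map $z\mapsto\csc\theta-z\cot\theta$ sends $0$ to $\csc\theta$ and $e^{\pm i\theta}$ to $\sin\theta\mp i\cos\theta$. It transforms $P$ into a multiple of the polynomial $P_*$ in \eqref{eq:extremal}. Thus $P_*$ has $k$ zeros on the unit circle and only $k-2$ critical points in $|z|<\csc\theta$. With \eqref{eq:disk}, this proves $\varphi(n,k)=\csc\theta$.

The divided difference of $z^n$ at these same points $x_j$ is $h_m=0$. So the Hermite interpolant $Q$ of $z^n$ at the $x_j$ has degree at most $k-2$. The polynomial $z^n-Q(z)$ vanishes at the $x_j$, and its derivative of order $k-1$ vanishes only at $0$. The same affine map, together with Theorem~\ref{thm:main}, proves part (3) of Theorem~\ref{thm:kakeya}.

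\subsection{The equality case}

\begin{proposition}\label{prop:equality}
Let $\theta=\theta_{n,k}$, $|z_j|\le1$ and $|u_i|\le\sin\theta$. If $\Phi=0$ for the matrices $X_i=(1-u_iD)^{-1}$, then $k$ is even and the $u_i$ have a common value $u$ with $|u|=\sin\theta$. Moreover, $uz_j$ takes each of the values $\sin\theta(\sin\theta\pm i\cos\theta)$ exactly $k/2$ times.
\end{proposition}

\begin{proof}
For $f\ne0$ and $g=X_if$, we have $g-f=u_iDg$. Hence
\begin{equation}\label{eq:sine}
 \|g\|\sin\angle(g,f)\le\|g-f\|\le\|g\|\sin\theta.
\end{equation}
So $\Theta(X_i)\le\theta$, and \eqref{eq:cone} holds. If $\angle(g,f)=\theta$, then $g-f\perp f$, and $|u_iz_j|=\sin\theta$ whenever $g_j\ne0$.

Since $\Phi=0$, equality holds throughout \eqref{eq:turn} for $I=\{1,\ldots,m\}$ and every $i$. Thus \eqref{eq:cone} is an equality for all sets of size $m-1$. For such sets \eqref{eq:restore} then forces equality in \eqref{eq:turn}. By downward induction, \eqref{eq:turn} is an equality for every nonempty $I$ and every $i\in I$.

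Put $y_{ij}=x_{ij}-1=u_iz_j/(1-u_iz_j)$. Equality for $I=\{i\}$ gives $\sum_jy_{ij}=0$ and $|u_iz_j|=\sin\theta$ for all $j$. In particular $|u_i|=\sin\theta$ and $y_{ij}\ne0$. Also $|y_{ij}|=\sin\theta\,|1+y_{ij}|$, that is,
\begin{equation}\label{eq:circle}
 |y_{ij}|^2=(1+2\Rea y_{ij})\tan^2\theta.
\end{equation}

Now take $I=\{1,2\}$ and $f=v_{\{1\}}=k\one+X_1\one$. Equality in the triangle inequality puts $X_2f$ in the span of $\one$ and $X_1\one$. Hence, for some constants $c_1,c_2$, every $z_j$ satisfies
\[
 k(1-u_1z)+1=(1-u_2z)\bigl(c_1(1-u_1z)+c_2\bigr).
\]
This equation has degree at most two. It fails at $z=1/u_2$, because $|u_1/u_2|=1$. So the $z_j$ take at most two values. They take exactly two, since the nonzero numbers $y_{1j}$ sum to zero.

Equality in \eqref{eq:sine} for $X_2f$ gives $\sum_j|f_j|^2y_{2j}=0$. We also know that $\sum_jy_{2j}=0$. As there are only two values of $z_j$, it follows that $|f_j|$ is independent of $j$. By \eqref{eq:circle}, the quantity $|f_j|^2=|k+1+y_{1j}|^2$ is a strictly increasing affine function of $\Rea y_{1j}$. Thus $\Rea y_{1j}$ is constant, and its value must be zero. Therefore $y_{1j}=\pm i\tan\theta$, with each sign occurring $k/2$ times.

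The same argument applies to every index in place of $1$. It gives the stated values of $u_iz_j=y_{ij}/(1+y_{ij})$. Summing them yields $u_i\sum_jz_j=k\sin^2\theta$, so the $u_i$ coincide.
\end{proof}

Suppose that $P$ has $k$ zeros in $|z|\le1$ and fewer than $k-1$ critical points in $|z|<\csc\theta$. It then has $m$ critical points with $|w_i|\ge\csc\theta$. Apply Lemma~\ref{lem:marden}, and then Proposition~\ref{prop:equality} with $u_i=1/w_i$. After a rotation, $\csc\theta$ is a critical point of multiplicity at least $m$, and $\sin\theta\pm i\cos\theta$ are zeros of multiplicity at least $k/2$. This accounts for all $n-1$ critical points, so $P$ is a multiple of $P_*$. Part (1) of Theorem~\ref{thm:kakeya} is proved.

If $k$ is odd, Proposition~\ref{prop:equality} shows that $\Phi$ has no zero on the compact set $|z_j|\le1$, $|u_i|\le\sin\theta$. It therefore has none for $|z_j|\le1$, $|u_i|\le\delta$, with some $\delta\in(\sin\theta,1)$. Lemma~\ref{lem:marden} gives $\varphi(n,k)\le1/\delta<\csc\theta$.

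\subsection{A lower bound for odd $k$}

\begin{proof}[Completion of Theorem~\ref{thm:kakeya}]
Let $k=2q+1$ with $q\ge1$, and now put $\theta=\theta_{n+1,k+1}$. Write $U_j=C_j^{q+1}(\cos\theta)$ and $U_{-1}=0$. Then $U_j>0$ for $0\le j<m$, and $U_m=0$. Let
\[
 \xi=\tan(\pi/4-\theta/2)=\sec\theta-\tan\theta,\qquad\text{so that}\qquad
 \cos\theta=(1+\sin\theta)\xi.
\]
Take $x_1,\ldots,x_k$ to consist of $\xi$ and $q$ copies each of $e^{i\theta}$ and $e^{-i\theta}$. All these points lie on the circle $|x-\sec\theta|=\tan\theta$. We claim that $h_m(x_1,\ldots,x_k)<0$.

The generating function gives $(j+2q)C_j^q(\cos\theta)=2q(U_j-U_{j-1}\cos\theta)$. Summation by parts and $U_m=0$ then yield
\begin{equation}\label{eq:abel}
 h_m=\sum_{j=0}^m\xi^{m-j}C_j^q(\cos\theta)
 =-2q\,\xi^m\sin\theta\sum_{j=0}^{m-1}(j-j_0)a_j,
\end{equation}
where
\[
 j_0=\csc\theta-2q,\qquad a_j=\frac{U_j\,\xi^{-j}}{(j+2q)(j+2q+1)}>0.
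\]
Let $J=\lfloor(q+1)(\csc\theta-1)\rfloor$, and use Lemma~\ref{lem:comparison} with $k+1$ in place of $k$. Part (3) shows that $J+1<m$ and that $\tan\vartheta_j\le\xi$ for $j\le J$. For these $j$, formula \eqref{eq:ratio} gives
\[
 \frac{a_{j+1}}{a_j}=\frac{j+2q}{j+1}\cdot\frac{\cos\theta-\sin\theta\tan\vartheta_j}{\xi}\ge1.
\]
Also $J>2\csc\theta-3>2j_0$. Pairing $j$ with $J-j$, we obtain
\[
 \sum_{j=0}^J(j-j_0)a_j>\sum_{j=0}^J(j-J/2)a_j\ge0.
\]
The terms of the sum in \eqref{eq:abel} with $j>J$ are positive. This proves the claim.

Replace each $x_j$ by $\sec\theta+t(x_j-\sec\theta)$. The value of $h_m$ remains real, is positive at $t=0$, and is negative at $t=1$. It vanishes at some $t\in(0,1)$. Lemma~\ref{lem:construction} gives $\varphi(n,k)\ge1/(t\sin\theta)>\csc\theta$.
\end{proof}

The upper bound for odd $k$ is already close in the smallest case.

\begin{example}[Three zeros of a quartic]
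Let $y=-1+i\sqrt2$, so that $h_2(1,1,y)=3+2y+y^2=0$. Put $\delta=|1-y|/(1+|y|)$. The disks $|u-1|\le\delta$ and $|yu-1|\le\delta$ have a common point $u\ne0$. Lemma~\ref{lem:construction}, with $c=1/u$, and Theorem~\ref{thm:kakeya} give
\[
 1.115<\frac{1+\sqrt3}{\sqrt6}\le\varphi(4,3)<\frac{\sqrt5}{2}<1.119.
\]
\end{example}

\section{Asymptotics and applications}

\subsection{The size of the constant}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
If $\csc\theta\ge2n/k-1$, then $m-1\le\frac k2(\csc\theta-1)$. Lemma~\ref{lem:comparison}(3) gives $C_m^{k/2}(\cos\theta)>0$, so $\theta\ne\theta_{n,k}$. This proves the first inequality in \eqref{eq:size}, and the second is equivalent to it.

Now let $\theta=\theta_{n,k}$, $\lambda=k/2$ and $M=n-k$. Put
\[
 s_0=\frac{\lambda}{M+\lambda}=\frac{k}{2n-k},\qquad c_0=\sqrt{1-s_0^2}.
\]
We have shown that $\sin\theta>s_0$ and $\cos\theta<c_0$. By \eqref{eq:three}, $\cos\theta$ is the largest eigenvalue of the symmetric tridiagonal matrix with zero diagonal and positive off-diagonal entries $b_1,\ldots,b_M$, where
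\[
 4b_j^2=1-\frac{\lambda(\lambda-1)}{(j+\lambda)(j+\lambda-1)}\ge1-\frac{\lambda^2}{(j+\lambda)^2}.
\]
The $b_j$ are nondecreasing, since $\lambda\ge1$. Compare the principal block containing $b_j,\ldots,b_M$ with the tridiagonal matrix whose off-diagonal entries all equal $b_j$. This gives
\[
 \cos\theta\ge2b_j\cos\frac{\pi}{M-j+3}.
\]
For fixed $0<\varepsilon<1$, take $j=\lceil(1-\varepsilon)M\rceil$. Then
\[
 \frac{\cos\theta}{c_0}\ge(1-\varepsilon)\cos\frac{\pi}{M-j+3},\qquad
 \frac{\sin^2\theta}{s_0^2}\le\frac1{(1-\varepsilon)^2}
 +\frac{\pi^2}{\varepsilon^2}\Bigl(\frac1\lambda+\frac1M\Bigr)^2.
\]
Hence $\sin\theta\sim s_0$ and $\cos\theta\sim c_0$ as $\lambda,M\to\infty$. This gives the asymptotic formula for $\cot\theta$, and also
\[
 \csc\theta-1=\frac{\cos^2\theta}{\sin\theta(1+\sin\theta)}\sim\frac1{s_0}-1=\frac{2(n-k)}{k}.
\]
The same asymptotic formula holds for $\csc\theta_{n+1,k+1}-1$. Theorem~\ref{thm:kakeya} therefore gives \eqref{eq:asymptotic} for both parities.

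For fixed $k$, the Mehler--Heine formula shows that $m\theta_{n,k}$ tends to the first positive zero of $J_{(k-1)/2}$ \cite[\S8.1]{Szego}. The last assertion follows.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
For every $\alpha$ we have $\mu(\alpha)\in K$ and $\sigma(\alpha)\le R$. So every point of $\Omega$ is within $R\cot\theta_{n,k}$ of $K$. Condition \eqref{eq:proportion} is equivalent to $2R\sqrt{n(n-k)}/k\le\varepsilon$, and \eqref{eq:size} applies. For a disk, \eqref{eq:answer} bounds the distance by $2R(n-k)/k$. This is at most $\varepsilon$ when $k/n\ge2R/(2R+\varepsilon)$.

For even $k<n$, consider the polynomial in \eqref{eq:model}. It has $k$ zeros on the segment from $e^{-i\theta}$ to $e^{i\theta}$, whose half-length is $R=\sin\theta$. Only $k-2$ critical points lie on that segment, and the others are at distance $\cos\theta=R\cot\theta$ from it. So the distance is optimal. Now let $n\to\infty$, with $k$ even and $k/n$ tending to any positive number below the stated proportion. By \eqref{eq:asymptotic}, rescaled copies of this example eventually have only $k-2$ critical points within $\varepsilon$ of the segment. Rescaled copies of $P_*$ do the same for the disk.
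\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reciprocal}]
The disk $|z|\le|z_j|$ contains at least $j+1$ zeros of $P$, which has degree $n+1$. By \eqref{eq:answer},
\[
 |w_j|\le\varphi(n+1,j+1)\,|z_j|\le\frac{2n+1-j}{j+1}\,|z_j|.
\]
For $P(z)=(1+z)^{n+1}-1$, every $|w_j|$ equals $1$, while
\[
 |z_j|=2\sin\frac{\pi\lceil j/2\rceil}{n+1}\le\frac{\pi(j+1)}{n+1}.
\]
The right side of \eqref{eq:termwise} is then less than $2\pi$ for every $j$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alexander} J. W. Alexander, \emph{Functions which map the interior of the unit circle upon simple regions}, Ann. of Math. (2) \textbf{17} (1915), 12--22.
\bibitem{Barvinok} A. Barvinok, \emph{Combinatorics and Complexity of Partition Functions}, Springer, 2016.
\bibitem{Gustafson} K. Gustafson, \emph{Antieigenvalue Analysis}, World Scientific, 2012.
\bibitem{Holtz} O. Holtz, \emph{A reciprocal Schoenberg inequality and its extensions}, arXiv:2610.41325.
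\bibitem{Kakeya} S. Kakeya, \emph{On zeros of a polynomial and its derivatives}, T\^ohoku Math. J. \textbf{11} (1917), 5--16.
\bibitem{Marden39} M. Marden, \emph{Kakeya's problem on the zeros of the derivative of a polynomial}, Trans. Amer. Math. Soc. \textbf{45} (1939), 355--368.
\bibitem{Marden} M. Marden, \emph{Geometry of Polynomials}, 2nd ed., Amer. Math. Soc., 1966.
\bibitem{Mazur} L. Mazur, \emph{A computer-assisted proof of Sendov's conjecture}, ProofAtlas, August 2026.
\bibitem{Richards} T. J. Richards, \emph{On approximate Gauss--Lucas theorems}, preprint, 2017.
\bibitem{RS} T. J. Richards and S. Steinerberger, \emph{Leaky roots and stable Gauss--Lucas theorems}, Complex Var. Elliptic Equ. \textbf{64} (2019), 1898--1904.
\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.
\bibitem{TZ} Q. Tang and T. Zhang, \emph{Sharp Schoenberg type inequalities and the de Bruin--Sharma problem}, arXiv:2508.10341.
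\bibitem{Totik} V. Totik, \emph{A quantitative Gauss--Lucas theorem}, Ark. Mat. \textbf{60} (2022), 195--212.
\bibitem{Zhang} T. Zhang, \emph{Beyond Sendov's conjecture: the quadratic Tang--Zhang inequality}, arXiv:2609.19126.
\end{thebibliography}

\end{document}
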